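\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{\textbf{H}\hspace{-3pt}}
\newcommand{\Hyp}[1]{\textup{\textbf{H}\ref{#1}}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\FI}{\mathscr{I}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\mus}{\mu_{\star}}
\newcommand{\Mtt}{\mathtt{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of KL convergence for score diffusion models]
{A short proof of KL convergence for score diffusion models under finite Fisher information}
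\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Score diffusion models produce samples by discretizing the time reversal of a noising process.
Conforti, Durmus and Gentiloni Silveri showed that the discretization error, in Kullback--Leibler
divergence, is at most a constant times the step size times the relative Fisher information of the
data. Their theorem needs neither early stopping nor a Lipschitz score.

We prove it in about one page, without stochastic calculus. Each step of the sampler is Gaussian, so
the Gaussian logarithmic Sobolev inequality bounds the divergence of the exact backward step from it.
These bounds telescope. The constants are explicit, the time grid is arbitrary, and the same lemma
gives the result for the kinetic model.
\end{abstract}

\maketitle

\section{Introduction}

A score-based generative model (SGM) \cite{sohl,ho,song} corrupts data with a diffusion, learns the
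scores of the corrupted distributions, and uses them to run the diffusion backward from pure noise.
Its output differs from the data distribution $\mus$ for three reasons: the backward run starts from
the wrong law, the scores are inexact, and time is discretized.

The third error is the hard one to control. Early polynomial bounds assumed a Lipschitz score, or
stopped the sampler early and compared it with a smoothed version of $\mus$ \cite{chen-easy,chen-lee-lu}.
Conforti, Durmus and Gentiloni Silveri \cite{cdg} removed both restrictions. For the
Ornstein--Uhlenbeck (OU) model with horizon $T$, step size $h$ and mean square score error
$\varepsilon^2$, they proved that the output law $\hat\mu$ satisfies
\begin{equation}\label{eq:cdg}
\KL(\mus|\hat\mu)\lesssim \rme^{-2T}\KL(\mus|\gamma^d)+T\varepsilon^2+h\,\FI(\mus|\gamma^d),
\end{equation}
where $\FI(\mus|\gamma^d)$ is the Fisher information relative to the standard Gaussian law. They
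obtained a similar bound for the kinetic Ornstein--Uhlenbeck (kOU) model. Their proof compares path
measures by Girsanov's theorem and studies a stochastic differential equation for the score along
the reversed process.

\subsection*{Our contribution}
We prove \eqref{eq:cdg} by looking only at the grid times. By Bayes' formula, an exact backward step
is a Gaussian kernel reweighted by the density $f$ of the less noisy marginal relative to $\gamma^d$.
A step of the sampler is the same kernel reweighted by $\rme^{w\cdot x}$, where $w$ is a multiple of
the estimated score. Their likelihood ratio therefore has logarithmic gradient $\nabla\log f-w$, and
the Gaussian logarithmic Sobolev inequality bounds the divergence by the mean square of this vector.
Up to the score error, that mean square is at most the Fisher information lost during the step. The
losses add up to at most $\FI(\mus|\gamma^d)$.

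The whole argument is Lemma~\ref{lem:step} and Section~\ref{sec:proof-main}. We also derive the
kinetic bound and the other three theorems of \cite{cdg} from the same lemma. Theorems and
assumptions carry the same numbers as their counterparts there.

\subsection*{Notation}
We write $\Nor(m,C)$ for a Gaussian law, and $\gamma^n$ for both $\Nor(0,\Id)$ on $\R^n$ and its
density. The symbol $\norm{\cdot}$ is the Euclidean or operator norm, and $\lesssim$ hides a
universal constant. We set $\KL(\mu|\nu)=\int\log(\rmd\mu/\rmd\nu)\,\rmd\mu$ if $\mu\ll\nu$, and
$+\infty$ otherwise. If $\mu=f\gamma^n$ with $f\in W^{1,1}_{\mathrm{loc}}(\R^n)$, then
$\nabla\log f$ means $\nabla f/f$, which is defined $\mu$-almost everywhere, and
\[
\FI(\mu|\gamma^n)=\int\norm{\nabla\log f}^2\,\rmd\mu .
\]
Otherwise $\FI(\mu|\gamma^n)=+\infty$. Finiteness is the usual condition
$\sqrt f\in H^1(\gamma^n)$.\footnote{The convention of \cite{cdg} asks that $\log f$ be a Sobolev
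function. This case is covered: if $\nabla\log f\in\mathrm{L}^2(\mu)$, then $\min(f,j)$ and its weak
gradient $\mathbf 1_{\{f<j\}}f\nabla\log f$ converge in $\mathrm{L}^1(\gamma^n)$ to $f$ and
$f\nabla\log f$ as $j\to\infty$.} The density may vanish; recall that $\nabla f=0$ almost everywhere
on $\{f=0\}$. Finally, $\Mtt_2^2=\int\norm{x}^2\,\rmd\mus(x)$.

\section{Main results}

\subsection{Score generative models}
Both models start from a linear diffusion $(Z_t)_{t\ge0}$ on $\R^n$ with invariant law $\gamma^n$,
where $n=d$ for OU and $n=2d$ for kOU. Let $\mu_t=f_t\gamma^n$ be the law of $Z_t$. Fix a grid
$0=t_0<\dots<t_N=T$ and put
\[
h_k=t_k-t_{k-1},\qquad h=\max_k h_k,\qquad U_k=\nabla\log f_{t_k}(Z_{t_k}).
\]
The function $\nabla\log f_t$ is the \emph{relative score}. Our grid is indexed in forward time,
whereas that of \cite{cdg} is indexed in backward time.

The drift of the reversed diffusion is a linear term plus a term given by the relative score. On the
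$k$th interval, the exponential integrator keeps the linear term and freezes the other at an estimate
$s_k(y)$, where $y$ is the current state. Here $s_k:\R^n\to\R^d$ is any Borel map; it is
$\tilde s_{\theta^\star}(t_k,\cdot)$ in the notation of \cite{cdg}. The sampler is thus a Markov chain
\[
\hat Z_N\sim\gamma^n,\qquad \hat Z_{k-1}\sim Q_k(\hat Z_k,\cdot),\qquad k=N,\dots,1,
\]
with kernels $Q_k$ specified below. Its output law $\hat\mu$ is the law of the first $d$ coordinates
of $\hat Z_0$.

\subsection{Convergence bounds for the OU-based SGM}
The forward process is
\[
\rmd Z_t=-Z_t\,\rmd t+\sqrt2\,\rmd B_t,\qquad Z_0\sim\mus .
\]
From a state $y$, the sampler follows $\rmd Y_r=(-Y_r+s_k(y))\,\rmd r+\sqrt2\,\rmd B_r$ for a time
$h_k$. Hence
\begin{equation}\label{eq:Q}
Q_k(y,\cdot)=\Nor\big(\rme^{-h_k}y+(1-\rme^{-h_k})s_k(y),\ (1-\rme^{-2h_k})\Id\big).
\end{equation}
The score error at step $k$ is $\delta_k^2=\E\norm{s_k(Z_{t_k})-2U_k}^2$.

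\begin{assumption}\label{H:abs}
The score errors satisfy $\sum_{k=1}^N h_k\delta_k^2\le T\varepsilon^2$.
\end{assumption}

\begin{assumption}\label{H:fisher}
The data distribution satisfies $\FI(\mus|\gamma^d)<\infty$.
\end{assumption}

Under \Hyp{H:fisher}, $\KL(\mus|\gamma^d)$ is finite by the logarithmic Sobolev inequality, and then
so is $\Mtt_2$ by the Donsker--Varadhan inequality.

\begin{theorem}\label{thm:main}
Assume \Hyp{H:abs} and \Hyp{H:fisher}. For every $T>0$ and every grid,
\begin{equation}\label{eq:main}
\KL(\mus|\hat\mu)\le \rme^{-2T}\KL(\mus|\gamma^d)+\tfrac12T\varepsilon^2+2h\,\FI(\mus|\gamma^d).
\end{equation}
If $T\ge1$, the first term may be replaced by $\frac12\rme^{-2T}(\Mtt_2^2+d)$. Consequently,
$T=\max\{1,\frac12\log((\Mtt_2^2+d)/\varepsilon^2)\}$ and $N\ge T\FI(\mus|\gamma^d)/\varepsilon^2$
equal steps give $\KL(\mus|\hat\mu)\le\frac12(T+5)\varepsilon^2$.
\end{theorem}
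\begin{proof}
See Section~\ref{sec:proof-main}.
\end{proof}

This contains \cite[Theorem 1]{cdg}, which is stated for $T\ge1$ and constant steps $h\le1$, with an
unspecified constant.\footnote{The choice of $T$ in \cite{cdg} is printed with $\Mtt_2$ in place of
$\Mtt_2^2$. We read it as $\Mtt_2^2$, in agreement with the error bound stated there.} The factor $T$
in the second term disappears when the error is small relative to the score itself.

\begin{assumption}\label{H:rel}
For every $k\in\{1,\dots,N\}$, $\delta_k^2\le\varepsilon^2\,\E\norm{2U_k}^2$.
\end{assumption}

\begin{theorem}\label{thm:rel}
Under \Hyp{H:fisher} and \Hyp{H:rel}, the bound \eqref{eq:main} holds with
$\varepsilon^2\FI(\mus|\gamma^d)$ as its second term.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-main}.
\end{proof}

Shorter steps near the data reduce the dependence on the Fisher information to a logarithm: take
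$\eta=\min\{1,d/\FI(\mus|\gamma^d)\}$ in the next statement.

\begin{theorem}\label{thm:exp}
Assume \Hyp{H:abs} and \Hyp{H:fisher}. Let $c\in(0,1/2]$ and $\eta\in(0,1]$, and suppose that
$h_k\le c\min\{\max\{t_k,\eta\},1\}$ for all $k$. Then the third term of \eqref{eq:main} may be
replaced by
\[
2c\,\big[\eta\,\FI(\mus|\gamma^d)+d\log(1/\eta)+\Mtt_2^2\big].
\]
If the condition on $h_k$ is an equality for all $k\ge2$, then $N\lesssim(T+\log(1/\eta)+1)/c$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:exp}.
\end{proof}

For $T\ge1$, the alternative first term in Theorem~\ref{thm:main} is also valid in
Theorems~\ref{thm:rel} and~\ref{thm:exp}.

\subsection{Convergence bounds for the kOU-based SGM}
In the kinetic model \cite{dockhorn}, $Z_t=(X_t,V_t)$ solves
\[
\rmd X_t=V_t\,\rmd t,\qquad \rmd V_t=-(X_t+2V_t)\,\rmd t+2\,\rmd B_t,\qquad Z_0\sim\mus\otimes\gamma^d .
\]
Now $Q_k(y,\cdot)$ is the law at time $h_k$ of the solution, started at $y\in\R^{2d}$, of
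\begin{equation}\label{eq:Qkin}
\rmd Y^x_r=-Y^v_r\,\rmd r,\qquad \rmd Y^v_r=\big(Y^x_r-2Y^v_r+s_k(y)\big)\,\rmd r+2\,\rmd B_r .
\end{equation}
Let $U_k^v=\nabla_v\log f_{t_k}(Z_{t_k})$. The score error at step $k$ is
$\bar\delta_k^2=\E\norm{s_k(Z_{t_k})-4U_k^v}^2$.

\begin{assumption}\label{H:abs-kin}
The score errors satisfy $\sum_{k=1}^N h_k\bar\delta_k^2\le T\varepsilon^2$.
\end{assumption}

\begin{assumption}\label{H:rel-kin}
For every $k\in\{1,\dots,N\}$, $\bar\delta_k^2\le\varepsilon^2\,\E\norm{U_k^v}^2$.
\end{assumption}

\begin{theorem}\label{thm:kin}
Assume \Hyp{H:fisher} and \Hyp{H:abs-kin}. For every $T>0$ and every grid,
\begin{equation}\label{eq:kin}
\KL(\mus|\hat\mu)\le(1+T)^2\rme^{-2T}\FI(\mus|\gamma^d)+\tfrac14T\varepsilon^2+2h\,\FI(\mus|\gamma^d).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:kin-rel}
Under \Hyp{H:fisher} and \Hyp{H:rel-kin}, the bound \eqref{eq:kin} holds with
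$\frac14\varepsilon^2\FI(\mus|\gamma^d)$ as its second term.
\end{theorem}
\begin{proof}
Both theorems are proved in Section~\ref{sec:kin}.
\end{proof}

Since $(1+T)^2\rme^{-2T}\le2\rme^{-T}$, these results contain \cite[Theorems 4 and 5]{cdg}, whose
first term decays as $\rme^{-T/2}$.

\subsection{Related works and comparison with existing literature}
We group earlier arguments by the distribution with which they compare the output.

\begin{itemize}[wide,labelindent=0pt]
\item \underline{Results without early stopping.}
Up to the constants and the small extensions noted above, the five theorems are due to \cite{cdg}. So
is the idea of charging each step to an increment of the relative Fisher information. There, the
increment comes from a Hamilton--Jacobi--Bellman equation and It\^o's formula. Justifying this takes
regularity of the Fokker--Planck flow, fourth moments of the score and of its derivative, an
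approximation of $\mus$ by laws with eight moments, and a limit in an auxiliary early stopping
parameter. Koike \cite{koike} recovers bounds of this type, with slight improvements, for
discretizations of the F\"ollmer process. His treatment builds on the continuous-time theory of that
process, including its stochastic differential equation and the martingale property of its drift.

\item \underline{Results with early stopping.}
Benton et al.\ \cite{benton} obtain nearly linear dependence on $d$ from Girsanov's theorem and
stochastic localization. Pang, Shen and Zhang \cite{pang} keep Girsanov's theorem, but evaluate the
score increment by expanding a square and using a conditional expectation identity, as we do in
\eqref{eq:square}. The closest work in spirit is that of Reeves and Pfister \cite{reeves}, who argue
in discrete time. They express the divergence between two chains through mutual information, apply
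the I-MMSE relation, and telescope. Their sampler is not \eqref{eq:Q}, and their target is a Gaussian
convolution of $\mus$. See \cite{aghapour,wainwright} for further information-theoretic bounds.
\end{itemize}

\subsubsection{Contribution of this work}
The ingredients of our proof are known. The decomposition \eqref{eq:chain} underlies the variational
bound of \cite{sohl,ho} and is the starting point of discrete-time analyses such as \cite{li,reeves}.
The description of the backward kernel as a tilted Gaussian is standard, and is central to
\cite{high-accuracy}. Lemma~\ref{lem:step}(i) is the score identity behind the Blachman--Stam
inequality \cite{blachman}, or equivalently the commutation of the gradient with the OU semigroup
\cite{bgl}; a matrix form appears in \cite{pang}. The step we have not seen in earlier analyses is
Lemma~\ref{lem:step}(ii), which applies the logarithmic Sobolev inequality of the sampler's own kernel
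to the exact backward kernel.

The proof in \cite{cdg} already uses that inequality for the initialization error, and the
commutation relation for the decay of the Fisher information. We show that these two facts also
control the discretization error. No quantity depending on $\mus$ is differentiated in time, so even
the de Bruijn and I-MMSE identities are unnecessary. No second derivative of a density appears, so
\Hyp{H:fisher} can be used directly at $t=0$. Table~\ref{tab} summarizes the comparison.

\begin{table}[h]
\centering\small
\caption{Tools used to bound the discretization error.}\label{tab}
\begin{tabular}{|l|p{4.3cm}|p{7.2cm}|}
\hline
Reference & Sampler; target & Tools\\
\hline
\cite{cdg} & \eqref{eq:Q} and \eqref{eq:Qkin}; $\mus$ &
Time reversal, Girsanov, PDE regularity, It\^o's formula, Hessian moments, two limiting arguments\\
\hline
\cite{koike} & F\"ollmer discretization; $\mus$ &
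Stochastic analysis of the F\"ollmer process\\
\hline
\cite{reeves} & Discretized stochastic localization; smoothed $\mus$ &
Chain rule, a mutual information formula, I-MMSE, monotonicity of the MMSE\\
\hline
This paper & \eqref{eq:Q} and \eqref{eq:Qkin}; $\mus$ &
Chain rule, Gaussian logarithmic Sobolev inequality, one integration by parts\\
\hline
\end{tabular}
\end{table}

\section{Proofs}

We use two textbook facts. The first is the Gaussian logarithmic Sobolev inequality \cite{gross},
\cite[Proposition 5.5.1]{bgl}. After an affine change of variables, it says that if $Q=\Nor(m,C)$ is
nondegenerate and $R=\rho\,Q$ is a probability measure with $\rho\in W^{1,1}_{\mathrm{loc}}$, then
\begin{equation}\label{eq:lsi}
\KL(R|Q)\le\frac12\int\norm{C^{1/2}\nabla\log\rho}^2\,\rmd R .
\end{equation}
An equivalent form \cite[Theorem 5.2.1]{bgl} is that, along the OU process,
\begin{equation}\label{eq:decay}
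\KL(\mu_T|\gamma^d)\le\rme^{-2T}\KL(\mus|\gamma^d).
\end{equation}

The second is the chain rule: the relative entropy of two joint laws is that of their first marginals
plus the mean relative entropy of their conditional laws. In particular, passing to a marginal cannot
increase it. Read backward, $(Z_{t_N},\dots,Z_{t_0})$ is a Markov chain, whose kernel $R_k(y,\cdot)$ is
the law of $Z_{t_{k-1}}$ given $Z_{t_k}=y$. Comparing it with $(\hat Z_N,\dots,\hat Z_0)$ gives, for
both models,
\begin{equation}\label{eq:chain}
\KL(\mus|\hat\mu)\le\KL(\mu_T|\gamma^n)+\sum_{k=1}^NK_k,\qquad
K_k=\E\,\KL\big(R_k(Z_{t_k},\cdot)\,\big|\,Q_k(Z_{t_k},\cdot)\big).
\end{equation}

\subsection{OU case}
The following lemma treats one step. For the OU model, $A$ is a scalar multiple of the identity. We
allow a matrix so that the lemma also covers the kinetic model.

\begin{lemma}\label{lem:step}
Let $A$ be an invertible $n\times n$ matrix with $\norm{A}<1$, and put $C=\Id-A^\top A$. Let
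$Z\sim f\gamma^n$ with $\FI(f\gamma^n|\gamma^n)<\infty$ and, given $Z$, let
$Z'\sim\Nor(AZ,\Id-AA^\top)$. Write $f'\gamma^n$ for the law of $Z'$ and $R_y$ for the law of $Z$ given
$Z'=y$. Set $U=\nabla\log f(Z)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The density $f'$ is positive and of class $C^1$, and $\nabla\log f'(Z')=A\,\E[U\,|\,Z']$.
\item If $w:\R^n\to\R^n$ is Borel and $Q_y=\Nor(A^\top y+Cw(y),C)$, then
\[
\E\,\KL(R_{Z'}|Q_{Z'})\le\tfrac12\,\E\norm{C^{1/2}(U-w(Z'))}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_y$ be the Lebesgue density of $\Nor(A^\top y,C)$. When $f\equiv1$, the pair $(Z,Z')$ is Gaussian
with both marginals $\gamma^n$ and $\E[Z'Z^\top]=A$, so its density is $g_y(x)\gamma^n(y)$. For general
$f$ its density is therefore $f(x)g_y(x)\gamma^n(y)$, and
\[
f'(y)=\int f(x)g_y(x)\,\rmd x>0,\qquad R_y(\rmd x)=\frac{f(x)g_y(x)}{f'(y)}\,\rmd x .
\]

(i) Since $\nabla_yg_y=-A\nabla_xg_y$, differentiating under the integral and integrating by parts give
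\[
\nabla f'(y)=A\int\nabla f(x)\,g_y(x)\,\rmd x=f'(y)\,A\int\nabla\log f\,\rmd R_y .
\]
Both operations are legitimate, and $\nabla f'$ is continuous. Indeed, $f$ and $\nabla f$ belong to
$\mathrm L^1(\gamma^n)$, the latter by Cauchy--Schwarz. Moreover $\Id-C$ is positive definite, so $g_y$
and $\norm{\nabla_xg_y}$ are bounded by a multiple of $\gamma^n$, locally uniformly in $y$.

(ii) The density of $Q_y$ is proportional to $\rme^{w(y)\cdot x}g_y(x)$. Thus $\rmd R_y/\rmd Q_y$ is
proportional to $f(x)\rme^{-w(y)\cdot x}$, whose logarithmic gradient is $\nabla\log f(x)-w(y)$. Apply
\eqref{eq:lsi} and average over $y=Z'$.
\end{proof}

\subsubsection{Proof of Theorems \ref{thm:main} and \ref{thm:rel}}\label{sec:proof-main}
Put $I(t)=\FI(\mu_t|\gamma^d)$, so that $I(t_k)=\E\norm{U_k}^2$. The OU transition over a time $r>0$
has the form in Lemma~\ref{lem:step}, with $A=\rme^{-r}\Id$. By part (i) and Jensen's inequality,
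applied first with $t=0$,
\begin{equation}\label{eq:Idecay}
I(t+r)\le\rme^{-2r}I(t)<\infty\qquad(t\ge0).
\end{equation}
In particular, the lemma applies to every step of the grid.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$, and put $a=\rme^{-h_k}$ and $\lambda=2/(1+a)$. The kernel \eqref{eq:Q} is that of
Lemma~\ref{lem:step}(ii), with $C=(1-a^2)\Id$ and $w=s_k/(1+a)$. Using
$\norm{u+v}^2\le2\norm u^2+2\norm v^2$, we get
\[
K_k\le\frac{1-a^2}2\,\E\Big\lVert U_{k-1}-\frac{s_k(Z_{t_k})}{1+a}\Big\rVert^2
\le(1-a^2)\,\E\norm{U_{k-1}-\lambda U_k}^2+\frac{1-a}{1+a}\,\delta_k^2 .
\]
By Lemma~\ref{lem:step}(i), $\E[U_{k-1}\cdot U_k]=I(t_k)/a$. Since $1\le\lambda\le1/a$,
\begin{equation}\label{eq:square}
\E\norm{U_{k-1}-\lambda U_k}^2=I(t_{k-1})-\lambda\Big(\frac2a-\lambda\Big)I(t_k)\le I(t_{k-1})-I(t_k).
\end{equation}
Now $1-a^2\le2h_k$ and $(1-a)/(1+a)=\tanh(h_k/2)\le h_k/2$, so \eqref{eq:chain} yields
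\begin{equation}\label{eq:master}
\KL(\mus|\hat\mu)\le\KL(\mu_T|\gamma^d)+\frac12\sum_{k=1}^Nh_k\delta_k^2
+2\sum_{k=1}^Nh_k\big(I(t_{k-1})-I(t_k)\big).
\end{equation}
The increments in the last sum are nonnegative and telescope, so that sum is at most $hI(0)$. Together
with \eqref{eq:decay} and \Hyp{H:abs}, this proves \eqref{eq:main}.

For the alternative first term, let $T\ge1$ and $b=\rme^{-2T}\le1/2$. The law $\mu_T$ is the mixture of
$\Nor(\sqrt b\,x,(1-b)\Id)$ over $x\sim\mus$. Convexity of relative entropy and $-\log(1-b)\le2b$ give
\[
\KL(\mu_T|\gamma^d)\le\tfrac12\big[b\,\Mtt_2^2-d\,b-d\log(1-b)\big]\le\tfrac12b\,(\Mtt_2^2+d).
\]
With the stated $T$ and $N$, the three terms are at most $\varepsilon^2/2$, $T\varepsilon^2/2$ and
$2\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
The derivation of \eqref{eq:master} did not use \Hyp{H:abs}. By \Hyp{H:rel} and \eqref{eq:Idecay}, its
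second term is at most
\[
2\varepsilon^2I(0)\sum_{k=1}^Nh_k\rme^{-2t_k}\le2\varepsilon^2I(0)\int_0^\infty\rme^{-2t}\,\rmd t
=\varepsilon^2I(0).\qedhere
\]
\end{proof}

\subsection{kOU case}\label{sec:kin}
We first check that Lemma~\ref{lem:step} applies. In $d\times d$ blocks, let
\[
\Gamma=\begin{pmatrix}0&-1\\1&2\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0\\2\end{pmatrix},\qquad\text{so that}\qquad
\rme^{-t\Gamma}=\rme^{-t}\begin{pmatrix}1+t&t\\-t&1-t\end{pmatrix},
\]
because $(\Gamma-\Id)^2=0$. The forward equation and \eqref{eq:Qkin} read
\[
\rmd Z_t=-\Gamma Z_t\,\rmd t+\Sigma\,\rmd B_t,\qquad
\rmd Y_r=\big(-\Gamma^\top Y_r+\tfrac12\Sigma s_k(y)\big)\,\rmd r+\Sigma\,\rmd B_r .
\]
Fix $\tau>0$, and put $A=\rme^{-\tau\Gamma}$ and $L_r=\Sigma^\top\rme^{-r\Gamma}$. Since
$\Gamma+\Gamma^\top=\Sigma\Sigma^\top$, the covariances that these two equations accumulate over a time
$\tau$ are, respectively,
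\[
\int_0^\tau\rme^{-r\Gamma}\Sigma\Sigma^\top\rme^{-r\Gamma^\top}\rmd r=\Id-AA^\top,\qquad
\int_0^\tau L_r^\top L_r\,\rmd r=\Id-A^\top A=C .
\]
The vector $L_r(x,v)=2\rme^{-r}((1-r)v-rx)$ vanishes for all $r\in[0,\tau]$ only if $x=v=0$. Hence $C$
is positive definite, that is, $\norm A<1$. The forward transitions thus have the form in
Lemma~\ref{lem:step}, and by part (i) every $\mu_t$ has finite relative Fisher information.

\subsubsection{Proof of Theorems \ref{thm:kin} and \ref{thm:kin-rel}}
We bound $K_k$ as before, and then write all the scores in terms of one reverse martingale.

\begin{proof}[Proof of Theorem \ref{thm:kin}]
Take $\tau=h_k$. Solving the linear equation for $Y$ gives $Q_k(y,\cdot)=\Nor(A^\top y+Cw(y),C)$, where
\[
Cw(y)=\int_0^{h_k}L_r^\top\,\tfrac12s_k(y)\,\rmd r .
\]
These are the normal equations of a least squares problem. They say that $r\mapsto L_rw(y)$ is the
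orthogonal projection, in $\mathrm L^2([0,h_k];\R^d)$, of the constant $s_k(y)/2$ onto the subspace
$\{r\mapsto L_ru:u\in\R^{2d}\}$. Lemma~\ref{lem:step}(ii) and Pythagoras' theorem give
\begin{equation}\label{eq:Kkin}
K_k\le\frac12\,\E\int_0^{h_k}\norm{L_r(U_{k-1}-w(Z_{t_k}))}^2\,\rmd r
\le\frac12\,\E\int_0^{h_k}\norm{L_rU_{k-1}-\tfrac12s_k(Z_{t_k})}^2\,\rmd r .
\end{equation}

As $f_0$ does not depend on $v$, we have $U_0=(m_0,0)$ with
$m_0=\nabla\log(\rmd\mus/\rmd\gamma^d)(X_0)$. Put $m_k=\E[m_0|Z_{t_k}]$ and $J_k=\E\norm{m_k}^2$. The
Markov property gives $\E[m_{k-1}|Z_{t_k}]=m_k$, so $J_k$ is nonincreasing and
$J_0=\FI(\mus|\gamma^d)$. By Lemma~\ref{lem:step}(i) between times $0$ and $t_k$,
\begin{equation}\label{eq:Ukin}
U_k=\rme^{-t_k\Gamma}(m_k,0)=\rme^{-t_k}\big((1+t_k)m_k,\,-t_km_k\big).
\end{equation}
With $\varphi(t)=t\rme^{-t}$, it follows that $L_rU_{k-1}=-2\varphi(t_{k-1}+r)m_{k-1}$ and
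$U_k^v=-\varphi(t_k)m_k$. Adding and subtracting $2U_k^v$ in \eqref{eq:Kkin}, we obtain
\[
K_k\le4\int_{t_{k-1}}^{t_k}\E\norm{\varphi(t)m_{k-1}-\varphi(t_k)m_k}^2\,\rmd t
+\tfrac14h_k\bar\delta_k^2 .
\]
The increment $m_{k-1}-m_k$ is orthogonal to $m_k$, and $0\le\varphi\le\rme^{-1}$. The integrand
therefore equals
\[
\varphi(t)^2(J_{k-1}-J_k)+(\varphi(t)-\varphi(t_k))^2J_k
\le\rme^{-2}(J_{k-1}-J_k)+\rme^{-1}J_0\int_{t_{k-1}}^{t_k}|\varphi'(r)|\,\rmd r .
\]
Since $\int_0^\infty|\varphi'(r)|\,\rmd r=2\rme^{-1}$ and $12\rme^{-2}<2$, summing over $k$ gives
\begin{equation}\label{eq:sumkin}
\sum_{k=1}^NK_k\le2hJ_0+\frac14\sum_{k=1}^Nh_k\bar\delta_k^2 .
\end{equation}
Finally, \eqref{eq:lsi} and \eqref{eq:Ukin} show that
$\KL(\mu_T|\gamma^{2d})\le\frac12\E\norm{U_N}^2\le(1+T)^2\rme^{-2T}J_0$. Now \eqref{eq:chain} and
\Hyp{H:abs-kin} yield \eqref{eq:kin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kin-rel}]
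By \Hyp{H:rel-kin} and $t^2\rme^{-t}\le1$, we have
$\bar\delta_k^2\le\varepsilon^2\varphi(t_k)^2J_k\le\varepsilon^2\rme^{-t_k}J_0$. Insert this in
\eqref{eq:sumkin} and use $\sum_kh_k\rme^{-t_k}\le1$.
\end{proof}

\appendix
\section{Technical results}

\subsection{Proof of Theorem \ref{thm:exp}}\label{app:exp}
Only the last sum in \eqref{eq:master} needs a new estimate. We start with a standard smoothing bound,
a version of which is also used in \cite{cdg}. For $t>0$, write $Z_t=aZ_0+\sigma\xi$, where
$a=\rme^{-t}$, $\sigma^2=1-a^2$, and $\xi\sim\gamma^d$ is independent of $Z_0$. Differentiating the
Gaussian mixture density of $Z_t$ gives
\[
\nabla\log f_t(Z_t)=\E[Z_t-\xi/\sigma\,|\,Z_t]=\E[aZ_0-a^2\xi/\sigma\,|\,Z_t].
\]
Hence $I(t)\le a^2\Mtt_2^2+da^4/\sigma^2\le\Mtt_2^2+d/(2t)$.

If $t_k>\eta$, then $h_k\le t_k/2$, so $t_k\le2t_{k-1}$. Therefore, for every $k$,
\[
h_k\le c\eta+c\int_\eta^1\mathbf 1_{\{r<t_k\}}\,\rmd r
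\le c\eta+c\int_\eta^1\mathbf 1_{\{r/2<t_{k-1}\}}\,\rmd r .
\]
Multiply by $I(t_{k-1})-I(t_k)\ge0$ and sum over $k$. For each $r$ the sum telescopes, and $I$ is
nonincreasing by \eqref{eq:Idecay}. Thus
\[
\sum_{k=1}^Nh_k\big(I(t_{k-1})-I(t_k)\big)\le c\eta I(0)+c\int_\eta^1I(r/2)\,\rmd r
\le c\big[\eta I(0)+\Mtt_2^2+d\log(1/\eta)\big].
\]

It remains to count the steps when equality holds for $k\ge2$. Among these, the steps with $t_k\ge1$
have length $c$, so there are at most $T/c$ of them. Those with $\eta<t_k<1$ satisfy
$t_{k-1}=(1-c)t_k$, so there are at most $1+c^{-1}\log(1/\eta)$. Those with $t_k\le\eta$ have length
$c\eta$, so there are at most $1/c$. \qed

\end{document}
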